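# A short proof of the Guth–Lubotzky theorem without minimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guth and Lubotzky showed that hyperbolic 4-manifolds give homological quantum codes of constant rate and polynomial distance. Their distance bound rests on the existence, regularity and monotonicity theory of area-minimizing mod 2 cycles. We replace that theory by two elementary lemmas, one using an explicit radial map and the other using Fubini's theorem. We also construct the manifolds directly, without the compactness criterion for arithmetic quotients.

## 1. Introduction

All homology has coefficients in $\mathbb Z_2$. A *2-cycle* in a Riemannian manifold $M$ is a singular cycle $z=\sum f$ whose triangles $f:\Delta^2\to M$ are Lipschitz. Its area in a Borel set $U\subset M$ is
$$\operatorname{area}(z;U)=\sum_f\int_{f^{-1}(U)}|\partial_1f\wedge\partial_2f|,$$
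and $\operatorname{area}(z)=\operatorname{area}(z;M)$. Call $z$ *essential* if its class in $H_2(M)$ is nonzero. Write $\operatorname{sys}_2(M)$ for the infimum of the areas of essential 2-cycles, and $\operatorname{inj}(M)$ for the injectivity radius. Balls $B(x,r)$ are closed.

A triangulation of $M$ defines a homological quantum code $[[n,k,d]]$. Here $n$ is the number of triangles and $k=\dim H_2(M)$. The distance $d$ is the least number of triangles in a simplicial 2-cycle that is not a boundary, or in a 2-cocycle that is not a coboundary.

We prove both main theorems of [GL], the geometric one and the one about codes.

**Theorem 1 (Guth–Lubotzky).** *There are $\varepsilon,\varepsilon'>0$, a closed hyperbolic 4-manifold $M_0$, and finite covers $M_j\to M_0$ with volumes $V_j\to\infty$, such that:*

*(a) $\dim H_2(M_j)\ge V_j/100$;*

*(b) $\operatorname{sys}_2(M_j)\ge V_j^{\varepsilon}$;*

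*(c) the $M_j$ have triangulations whose codes are LDPC and satisfy $k\ge\varepsilon'n$, $d\ge n^{\varepsilon}$ and $kd^2\ge n^{1+\varepsilon}$.*

The difficulty lies in the following estimate.

**Theorem 2.** *There is an absolute constant $c>0$ such that every closed hyperbolic 4-manifold with $\operatorname{inj}(M)>3$ satisfies*
$$\operatorname{sys}_2(M)\ge c\,e^{\operatorname{inj}(M)}.$$

### Previous work

Guth and Lubotzky obtain Theorem 2 from Anderson's work [A]. They take an area-minimizing mod 2 flat cycle in the homology class, find a regular point on it, and apply the hyperbolic monotonicity formula. As they note in [GL, §5], the existence and regularity theory behind this takes substantial work.

Londe–Leverrier [LL] and Breuckmann–Londe [BL] made the codes explicit using Coxeter groups. Murillo [M] sharpened the injectivity radius estimate and obtained $d=\Omega(n^{1/5})$, the best exponent I know for these codes. Hasegawa–Yamasaki [HY] treated color codes and higher dimensions. To my knowledge, all these works inherit the area estimate from Anderson's theorem. Belolipetsky–Weinberger [BW] and Frączyk–Lowe [FL] prove lower bounds for higher systoles in more general locally symmetric spaces.

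### What is new

The statements above are known. The contribution is an elementary proof of Theorem 2, which plays two facts against each other.

1. In a manifold of injectivity radius $R$, any ball of radius 2 can be collapsed to a point while all other areas grow by a factor of at most $1+O(e^{-R})$.
2. Every essential cycle has a definite amount of area in some ball of radius 2.

Collapsing that ball saves a fixed amount of area and costs only an $O(e^{-R})$ fraction of the total. The area cannot drop below the infimum, so the infimum is at least a constant times $e^R$.

No minimizer is needed. The proof uses no currents, flat chains, regularity theory, slicing of chains or monotonicity formula. It also avoids the Federer–Fleming deformation theorem and isoperimetric inequalities, which are the usual tools for discretizing such arguments. Our constant $c$ is worse than Anderson's, but the growth rate is the same.

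The other substantial input of [GL] is the cocompactness of an arithmetic lattice. For a suitably chosen lattice we check this by hand, using one reflection.

Beyond basic hyperbolic geometry and homology theory, we use only these textbook facts.

- Lipschitz maps are differentiable almost everywhere, and two that agree on a set have the same derivative almost everywhere on it. A Lipschitz map $g$ between planar sets satisfies $|g(A)|\le\int_A|\det Dg|$, where $|\cdot|$ is Lebesgue measure [EG, Ch. 3].
- Closed smooth manifolds have smooth triangulations, and mod 2 Poincaré duality is given by sending each simplex to its dual cell.
- A closed oriented hyperbolic 4-manifold has Euler characteristic $\chi=\frac{3}{4\pi^2}\operatorname{Vol}$, by the Gauss–Bonnet formula [C].

## 2. The area estimate

**Lemma 3 (collapsing a ball).** *Let $M$ be a closed hyperbolic 4-manifold, let $2<R<\operatorname{inj}(M)$, and put*
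$$\lambda=\frac{e^R-1}{e^R-e^2}>1.$$
*For every $x\in M$, every 2-cycle $z$ is homologous to a 2-cycle of area at most $\lambda\cdot\operatorname{area}(z;M\setminus B(x,2))$.*

*Proof.* In polar coordinates on $B(x,R)$ the metric is $dr^2+\sinh^2r\,d\theta^2$. Define $\rho(r)=0$ for $r\le2$, and
$$e^{\rho(r)}=1+\lambda(e^r-e^2)\qquad\text{for }2\le r\le R.$$
Then $\rho(2)=0$ and $\rho(R)=R$. On $[2,R]$ the difference $e^r-e^{\rho}$ is an affine function of $e^r$ and is nonnegative at both ends. Hence $0\le\rho\le r$.

Let $\Phi:M\to M$ be the map $(r,\theta)\mapsto(\rho(r),\theta)$ on $B(x,R)$ and the identity elsewhere. It is Lipschitz. Interpolating linearly between $\rho(r)$ and $r$ gives a homotopy to the identity, so $\Phi_*z$ is homologous to $z$.

On the shell $2\le r\le R$, the map $\Phi$ stretches the radial direction by $a$ and the three tangential directions by $b$, where
$$a=\rho'(r)=\lambda e^{r-\rho},\qquad b=\frac{\sinh\rho}{\sinh r}=e^{\rho-r}\,\frac{1-e^{-2\rho}}{1-e^{-2r}}\le e^{\rho-r}\le 1 .$$
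So on the shell it stretches areas by at most $\max(ab,b^2)\le\lambda$. It is constant on $B(x,2)$ and preserves area outside $B(x,R)$.

On each of these three regions $\Phi$ is the restriction of a smooth map. The chain rule therefore applies almost everywhere on the preimage of each region under each triangle of $z$. Integrating gives $\operatorname{area}(\Phi_*z)\le\lambda\cdot\operatorname{area}(z;M\setminus B(x,2))$. ∎

Let $L$ be the ratio of the volumes of balls of radii $9/2$ and $1/2$ in $\mathbb H^4$.

**Lemma 4 (finding a ball).** *Let $M$ be a closed hyperbolic 4-manifold with $\operatorname{inj}(M)>3$. If a 2-cycle $z$ satisfies $\operatorname{area}(z;B(x,2))\le L^{-2}$ for all $x\in M$, then $z$ is null-homologous.*

*Proof.* Take a maximal set of points $x_1,\dots,x_m$ with pairwise distances at least 1. The balls $B(x_i,1)$ cover $M$. Call $i\ne j$ *neighbors* if $\operatorname{dist}(x_i,x_j)\le4$. The open balls of radius $1/2$ about $x_i$ and its neighbors are disjoint and lie in $B(x_i,9/2)$. So each $i$ has fewer than $L$ neighbors.

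Write $d_i=\operatorname{dist}(x_i,\cdot)$, and let $Z$ be the union of the images of the triangles of $z$. This set is compact.

*Step 1. There are radii $r_i\in[1,2]$ such that no point of $Z$ lies on two of the spheres $S_i=\{d_i=r_i\}$.*

For $i<j$, the pairs of radii to be avoided form the compact set
$$E_{ij}=[1,2]^2\cap\{(d_i(p),d_j(p)):p\in Z\}.$$
It is empty unless $i$ and $j$ are neighbors. Where $d_i$ and $d_j$ lie in $[1,2]$, they are smooth with unit gradients, so the map $(d_i,d_j)$ to $\mathbb R^2$ does not increase area. Therefore
$$|E_{ij}|\le\operatorname{area}(z;B(x_i,2))\le L^{-2}.\tag{1}$$

Put $E_{ij}(r)=\{s:(r,s)\in E_{ij}\}$. We choose $r_1,r_2,\dots\in[1,2]$ in turn so that

- (i) the set $E_{ij}(r_i)$ has length at most $1/L$ for every $j>i$;
- (ii) $r_i\notin E_{hi}(r_h)$ for every $h<i$.

By (1) and Fubini's theorem, each neighbor $j>i$ excludes a set of values of $r_i$ of length at most $1/L$. Each neighbor $h<i$ does the same, by condition (i) for $r_h$. There are fewer than $L$ neighbors, so some value in $[1,2]$ remains. Condition (ii) gives the claim.

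*Step 2. The cycle $z$ is homologous to a cycle in a graph.*

The compact sets $Z\cap S_i$ are pairwise disjoint. After repeated barycentric subdivision of $z$, we may assume that each triangle meets at most one $S_i$, and that its lifts to $\mathbb H^4$ have diameter at most 1.

Label each vertex $v$ by the least $i$ with $d_i(v)\le r_i$. No triangle has three different labels $i<j<k$. Indeed, its vertex labelled $k$ would lie outside both $B(x_i,r_i)$ and $B(x_j,r_j)$, while each of these balls contains another of its vertices. Being connected, the triangle would meet both $S_i$ and $S_j$.

Now lift a triangle $f$ of $z$ to $\mathbb H^4$. Replace each vertex, with label $i$, by the lift of $x_i$ within distance 2 of it. Distinct lifts of $x_i$ are more than 6 apart. So this lift is unique, and two vertices with the same label receive the same lift, since their lifts are at most $2+1+2$ apart.

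Let $f^*$ be the projection to $M$ of the straight triangle on the new vertices $y_0,y_1,y_2$. (In the hyperboloid model, the straight triangle sends $(t_0,t_1,t_2)$ to the normalization of $\sum t_ay_a$.) The geodesic homotopy in $\mathbb H^4$ projects to a homotopy from $f$ to $f^*$. It does not depend on the lift of $f$, and its restriction to an edge depends only on that edge. Hence $\sum f^*$ is a cycle homologous to $z$.

Two of $y_0,y_1,y_2$ coincide, so the image of each $f^*$ is a geodesic segment or a point. A finite union of these is a finite graph, and a graph has $H_2=0$. ∎

**Proof of Theorem 2.** Let $s=\operatorname{sys}_2(M)$, which we may assume finite, and take $2<R<\operatorname{inj}(M)$. By Lemma 4, every essential cycle $z$ has area greater than $L^{-2}$ in some ball of radius 2. Applying Lemma 3 to that ball gives
$$s\le\lambda\bigl(\operatorname{area}(z)-L^{-2}\bigr).$$
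Taking the infimum over $z$ gives $s\le\lambda(s-L^{-2})$. Thus
$$s\ \ge\ L^{-2}\frac{\lambda}{\lambda-1}\ =\ L^{-2}\,\frac{e^R-1}{e^2-1}\ \ge\ (eL)^{-2}e^{R}.$$
Let $R\to\operatorname{inj}(M)$. ∎

## 3. The manifolds

Let $\varphi=(1+\sqrt5)/2=1.618\ldots$, so that $\varphi^2=\varphi+1$. We use the hyperboloid model
$$q(x)=-\varphi x_0^2+x_1^2+x_2^2+x_3^2+x_4^2,\qquad \mathbb H^4=\{x:q(x)=-1,\ x_0>0\}.$$
Let $\Gamma$ be the group of matrices in $GL_5(\mathbb Z[\varphi])$ that preserve $q$ and $\mathbb H^4$. Let $\Gamma(N)$ be the kernel of reduction modulo the integer $N$. The ring $\mathbb Z[\varphi]/(N)$ has $N^2$ elements, so
$$[\Gamma:\Gamma(N)]\le N^{50}.\tag{2}$$

**Lemma 5.** *For $N>10$, the quotient $\Gamma(N)\backslash\mathbb H^4$ is a closed oriented hyperbolic manifold of injectivity radius at least $\log(N/10)$.*

*Proof. Displacement.* Let $I\ne\gamma\in\Gamma(N)$, let $x\in\mathbb H^4$, and put $t=\operatorname{dist}(x,\gamma x)$. Write $\gamma$ as an isometry fixing $x$ followed by a translation of length $t$ along a geodesic through $x$. In a $q$-orthonormal basis beginning with $x$, the first is an orthogonal matrix. The second is a symmetric matrix with eigenvalues $e^{t},e^{-t},1,1,1$. So $|\operatorname{tr}\gamma|\le5e^t$, and
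$$|5-\operatorname{tr}\gamma|\le10e^t.$$

Let a bar denote the conjugation $\sqrt5\mapsto-\sqrt5$. Since $\bar\varphi<0$, the form $\bar q$ is positive definite. The matrix $\bar\gamma\ne I$ preserves it, so
$$0<5-\operatorname{tr}\bar\gamma\le10.$$

Now $5-\operatorname{tr}\gamma=N\alpha$ for some $\alpha\in\mathbb Z[\varphi]$, and the last inequality shows $\alpha\neq0$. Thus $\alpha\bar\alpha$ is a nonzero integer. Multiplying the two bounds gives
$$N^2\le N^2|\alpha\bar\alpha|\le100\,e^t .$$
So every nonidentity element moves every point by at least $2\log(N/10)>0$. The quotient is therefore a hyperbolic manifold with the stated injectivity radius. It is oriented, because $\det\gamma=\pm1$ and $\det\gamma\equiv1\pmod N$ force $\det\gamma=1$.

*Compactness.* The group $\Gamma$ contains the signed permutations of $x_1,\dots,x_4$. It also contains the reflection
$$\sigma(x)=(\varphi x_0-x_1,\ \varphi x_0-\varphi x_1,\ x_2,\ x_3,\ x_4),$$
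as one checks using $\varphi^2=\varphi+1$.

Suppose $x\in\mathbb H^4$ has $x_0>10$. Then $x_1^2+\dots+x_4^2=\varphi x_0^2-1>1.6\,x_0^2$. After a signed permutation, $x_1>0.63\,x_0$. Applying $\sigma$ then replaces $x_0$ by $\varphi x_0-x_1<0.99\,x_0$.

Repeating this shows that every $\Gamma$-orbit meets the compact set $K=\{x\in\mathbb H^4:x_0\le10\}$. By (2), the images of finitely many translates of $K$ cover $\Gamma(N)\backslash\mathbb H^4$. ∎

## 4. Proof of Theorem 1

For $j\ge1$ put $M_j=\Gamma(300j)\backslash\mathbb H^4$, and let $M_0=M_1$. By Lemma 5 and (2), $M_j$ is a finite cover of $M_0$ with
$$\operatorname{inj}(M_j)\ge\log(30j)>3,\qquad V_j\le(300j)^{50}\,V_0 .$$
The first inequality forces $V_j\to\infty$. Take $\varepsilon=1/51$. It suffices to prove (a)–(c) for all large $j$.

**(a)** Write $b_i=\dim H_i(M_j)$. Since $b_0=b_4=1$, Gauss–Bonnet gives
$$b_2=\chi-2+b_1+b_3\ge\frac{3}{4\pi^2}V_j-2,$$
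which exceeds $V_j/100$ for large $j$.

**(b)** By Theorem 2,
$$\operatorname{sys}_2(M_j)\ge30cj\ge\frac{c}{10}\,(V_j/V_0)^{1/50},\tag{3}$$
which exceeds $V_j^{\varepsilon}$ for large $j$.

**(c)** Fix a smooth triangulation of $M_0$, with $n_0$ triangles, and lift it to $M_j$. Lifting preserves the number of simplices incident to each simplex, so the codes are LDPC. Their length is $n=n_0V_j/V_0$. By (a), $k\ge\varepsilon'n$ with $\varepsilon'=V_0/(100n_0)$.

Let $A$ be the largest area of a triangle or a dual 2-cell in $M_0$. The same bound holds in every $M_j$.

A simplicial 2-cycle of weight $w$ that is not a boundary is an essential cycle of area at most $Aw$. Now take a 2-cocycle of weight $w$ that is not a coboundary. By Poincaré duality, the $w$ cells dual to its triangles form an essential cycle in the barycentric subdivision, again of area at most $Aw$.

Hence $d\ge\operatorname{sys}_2(M_j)/A$. By (3), this is at least a positive constant times $n^{1/50}$. For large $j$ we obtain $d\ge n^\varepsilon$ and $kd^2\ge\varepsilon'n^{1+2\varepsilon}\ge n^{1+\varepsilon}$. ∎

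**Remark.** The small exponent comes only from the crude arithmetic in §3. Murillo [M] gives congruence covers of closed arithmetic hyperbolic 4-manifolds whose shortest closed geodesic has length at least $\frac25\log V-O(1)$. Equivalently, $\operatorname{inj}\ge\frac15\log V-O(1)$. For these covers, Theorem 2 and the argument above recover his bound $d=\Omega(n^{1/5})$.

## 5. Sources of the ideas

The overall plan and the deductions in §4 are those of [GL].

The map in Lemma 3 is a finite version of the radial variation behind monotonicity formulas such as Anderson's. Working with almost minimal cycles in place of minimal ones goes back to Gromov [Gr].

Lemma 4 is an instance of a known principle: a cycle with little volume in every ball can be pushed into a lower-dimensional complex. See Federer–Fleming [FF], Guth [Gu] and Papasoglu [P]. The direct proof given here combines a greedy choice of radii with Thurston's straightening of simplices.

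The form $q$ and its reflection group were studied by Bugaenko [B]. The reflection $\sigma$ appears in [LL] as a symmetry of the honeycomb $\{4,3,3,5\}$. The trace argument in Lemma 5 is a crude form of the method of Buser–Sarnak [BS], Katz–Schaps–Vishne [KSV] and Murillo [M].
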